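\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]

\DeclareMathOperator{\atw}{\alpha\mbox{-}\mathsf{tw}}

\title{A Short Proof of the Induced Ladder Theorem\\ for Graphs Without Induced Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The $k$-skinny ladder is the $(2\times k)$-grid with each of its $k$ rungs subdivided once.
Choi and Wiederrecht proved that $K_{1,d}$-free graphs with no $k$-skinny ladder as an induced minor have bounded tree-independence number.

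We give a short proof of their theorem whose only outside ingredient is the Erd\H{o}s--Szekeres theorem on monotone subsequences.
The proof also lowers the bound from triply exponential in $k$ to $2^{k^{\mathcal{O}(d)}}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

By the Grid Theorem of Robertson and Seymour \cite{RS86}, large treewidth forces a large grid minor.
A graph is an \emph{induced minor} of $G$ if it arises from $G$ by deleting vertices and contracting edges.
Complete graphs show that the Grid Theorem fails for this relation, but Korhonen \cite{Kor23} proved that it holds when the maximum degree is bounded.

A weaker assumption than bounded degree is that $G$ is \emph{$K_{1,d}$-free}, meaning that no vertex has $d$ pairwise non-adjacent neighbors.
Large cliques are then possible, so treewidth is replaced by the \emph{tree-independence number} $\atw$ of Yolov \cite{Yol18} and of Dallard, Milani\v{c}, and \v{S}torgel \cite{DMS24}.
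Dallard et al.\ proposed the following extension of Korhonen's theorem.

\begin{conjecture}[\cite{DKK24}]\label{conj:grid}
For fixed $k$ and $d$, the $K_{1,d}$-free graphs with no $(k\times k)$-grid as an induced minor have bounded tree-independence number.
\end{conjecture}

The conclusion is known when the grid is replaced by a disjoint union of triangles \cite{AGHK25}, a wheel \cite{CHMW25}, a disjoint union of long thetas \cite{CMP26}, or an apex-forest \cite{HJ26}.
It also holds when the host graph is an outerstring graph \cite{BCKV26}, and in general there is a bound that is polylogarithmic in the number of vertices \cite{CCPR25}.
This paper is about the case of ladders, which was settled by Choi and Wiederrecht \cite{CW25}.
None of the other results above covers this case, and theirs is the only previous proof we know of.

\subsection{Our results}

The \emph{$k$-skinny ladder} consists of two disjoint paths $a_1\cdots a_k$ and $b_1\cdots b_k$ and $k$ further vertices $z_1,\dots,z_k$, where the neighbors of $z_i$ are $a_i$ and $b_i$.
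Contracting the edges $a_iz_i$ gives the \emph{$k$-ladder}.
We prove the main theorem of \cite{CW25} in its stronger form, for skinny ladders, with a new bound.

\begin{theorem}\label{thm:main}
Let $k\geq 1$ and $d\geq 2$ be integers, and put $\ell\coloneqq 16d^2k^{8d}$.
Every $K_{1,d}$-free graph $G$ with $\atw(G)>40d\ell^{\ell}$ has the $k$-skinny ladder, and hence the $k$-ladder, as an induced minor.
\end{theorem}

For $k\geq 2$ this bound is $2^{k^{\mathcal{O}(d)}}$, while the bound in \cite{CW25} is triply exponential in $k$.

\subsection{Comparison with the original proof}

We keep the plan of Choi and Wiederrecht: find two induced paths that are hard to separate, connect one of them by many rungs to a possibly different second path, and sort the rungs.
Each step is carried out by a shorter argument.

The second step is the longest part of \cite{CW25}.
There, families of paths are built in rounds, with eight objects and five invariants passed from each round to the next, and a new induced path is then spliced together from pieces.
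We add one path at a time, always by the same rule, and observe that \textsl{each new path touches exactly one earlier path}.
So the paths form a tree.
A large tree has a node with many children or a long branch, and either one contracts to the graph we need.
The use of shortest paths that avoid the neighborhoods of the first and last few vertices of earlier paths is from \cite{CW25}, and our two cases correspond to the two ways in which that construction ends.
We call these vertices \emph{guards}, following \cite{CMP26}, where ears are added one at a time in a similar way.

To sort the rungs, \cite{CW25} treats each rail separately, by an induction that counts the gaps between the neighbors of a rung.
We apply the Erd\H{o}s--Szekeres theorem first, after which a single minimal choice cleans both rails at once.

Finally, the two initial paths are obtained in \cite{CW25} from a duality theorem for brambles, by tracking the orders of sub-brambles.
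We move a cut along one induced path and stop where the heavy component changes sides.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and recalls two standard lemmas, with proofs.
Shuffled ladders are defined in Section~\ref{sec:shuffled} and turned into skinny ladders in Section~\ref{sec:cleaning}.
Section~\ref{sec:linked} provides the two initial paths.
In Section~\ref{sec:finding} we grow a shuffled ladder from them and deduce Theorem~\ref{thm:main}.
Section~\ref{sec:conclusion} ends with a question about the bound.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $[n]\coloneqq\{1,\dots,n\}$.
We identify an induced subgraph with its vertex set.
For $X\subseteq V(G)$, the set $N[X]$ consists of $X$ and all vertices with a neighbor in $X$, and $N(X)\coloneqq N[X]\setminus X$.
These neighborhoods are always taken in $G$.
We write $\alpha(X)$ for the largest size of an independent subset of $X$.
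Two sets $X$ and $Y$ \emph{touch} if $N[X]\cap Y\neq\emptyset$, and are \emph{non-adjacent} otherwise.
A path \emph{from $X$ to $Y$} has its first vertex in $X$ and its last vertex in $Y$; it may be a single vertex.

The following facts are immediate, the last one because an induced path is a union of two independent sets.

\begin{observation}\label{obs:star}
Let $d\geq 2$ and let $G$ be $K_{1,d}$-free.
Then $\alpha(N[X])\leq (d-1)|X|$ for all $X\subseteq V(G)$.
A vertex has neighbors in at most $d-1$ members of a family of pairwise non-adjacent sets, and it has at most $2(d-1)$ neighbors on an induced path.
\end{observation}

\subsection{Tree-independence number}

A \emph{tree-decomposition} of $G$ assigns a subset of $V(G)$, called a \emph{bag}, to each node of a tree, so that every edge lies within some bag and the nodes whose bags contain any given vertex form a non-empty subtree.
Its \emph{independence number} is the maximum of $\alpha$ over its bags, and $\atw(G)$ is the least independence number of a tree-decomposition of $G$.

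Given $I\subseteq V(G)$, a set is \emph{$I$-heavy} if it contains more than half of the vertices of $I$.
Any two $I$-heavy sets intersect.
So $G-S$ has at most one $I$-heavy component, and if $S\subseteq S'$, then an $I$-heavy component of $G-S'$ lies inside that of $G-S$.

The first lemma is the usual construction of a tree-decomposition from balanced separators; see \cite{DFG24} and \cite[Lemma~7.1]{CHLS24} for versions of it.

\begin{lemma}\label{lem:heavy}
Let $s$ be a positive integer.
If $\atw(G)>5s+1$, then there is $I\subseteq V(G)$ such that $G-S$ has an $I$-heavy component whenever $\alpha(S)\leq s$.
\end{lemma}

\begin{proof}
Suppose there is no such $I$.
We show by induction on $|C|$ that if $C\subseteq V(G)$ and $\alpha(N(C))\leq 4s$, then $G[N[C]]$ has a tree-decomposition of independence number at most $5s+1$ with a bag containing $N(C)$.
The case $C=V(G)$ is then a contradiction.

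We may assume that $C$ contains a vertex $v$.
Let $I$ be a maximum independent subset of $W\coloneqq N(C)\cup\{v\}$, so $|I|\leq 4s+1$.
Choose $S$ with $\alpha(S)\leq s$ such that $G-S$ has no $I$-heavy component.
Let $C'$ be a component of $G[C\setminus(S\cup\{v\})]$, and let $D$ be the component of $G-S$ containing it.
An independent subset of $W\cap D$ stays independent when $I\setminus(D\cup S)$ is added, so the maximality of $|I|$ gives
\[
\alpha(W\cap D)\leq |I\cap D|+|I\cap S|\leq 2s+s.
\]
As $N(C')\subseteq (W\cap D)\cup S$, we get $\alpha(N(C'))\leq 4s$, and induction applies to $C'$.
The set $W\cup(S\cap C)$ contains every $N(C')$ and has independence number at most $5s+1$.
Take it as a new bag and join it, for each $C'$, to a bag containing $N(C')$ in the decomposition of $G[N[C']]$.
\end{proof}

The second lemma is the path argument of Gy\'arf\'as \cite{Gya87}, in the form used for separators in \cite{BLM19}.

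\begin{lemma}\label{lem:gyarfas}
If $G$ has an $I$-heavy component, then it has an induced path $P$ such that $G-N[P]$ has none.
\end{lemma}

\begin{proof}
Take a longest induced path $P=v_1\cdots v_n$ such that $G-N[\{v_1,\dots,v_{n-1}\}]$ has an $I$-heavy component $C$ meeting $N[v_n]$.
Any single vertex of the $I$-heavy component of $G$ is a candidate.
If $G-N[P]$ has an $I$-heavy component $C'$, then $C'\subsetneq C$, so some $v\in C\setminus C'$ has a neighbor in $C'$.
Then $v\in N(P)$, and since $v\in C$, its only neighbor on $P$ is $v_n$.
Thus $v_1\cdots v_nv$ is a longer candidate, a contradiction.
\end{proof}

\section{Shuffled ladders}\label{sec:shuffled}

We need one intermediate structure, a contracted version of the shuffled rope ladders of \cite{CW25}.
A \emph{shuffled $\ell$-ladder} is a graph whose vertex set is partitioned into
\begin{itemize}
    \item two non-adjacent induced paths, the \emph{rails}, and
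    \item an independent set of $\ell$ vertices, the \emph{rungs}, each with at least one neighbor on each rail.
\end{itemize}
Having many rungs is not enough to force a skinny ladder, since $K_{2,\ell}$ is a shuffled $\ell$-ladder.
We will therefore look for shuffled ladders of bounded maximum degree.

\section{Cleaning both rails at once}\label{sec:cleaning}

We use the following classical theorem to line up the rungs, and then pass to a part of the ladder in which enough rungs have no stray neighbors.

\begin{theorem}[Erd\H{o}s and Szekeres \cite{ES35}]\label{thm:ES}
Every sequence of $p^2$ real numbers has a non-decreasing or non-increasing subsequence of length $p$.
\end{theorem}

\begin{lemma}\label{lem:cleaning}
Let $k$ and $\Delta$ be positive integers and let $\ell\coloneqq(\Delta k^{\Delta})^2$.
Every shuffled $\ell$-ladder of maximum degree at most $\Delta$ has the $k$-skinny ladder as an induced minor.
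\end{lemma}

\begin{proof}
Let $A$ and $B$ be the rails, and let $n\coloneqq k^{\Delta}$.
For each rung $z$, fix neighbors $a(z)\in A$ and $b(z)\in B$, and list the rungs so that $a(z)$ is non-decreasing along $A$.
By Theorem~\ref{thm:ES}, after reversing $B$ if necessary, there is a subsequence of $\Delta n$ rungs on which $b(z)$ is non-decreasing along $B$.
No vertex is adjacent to $\Delta+1$ rungs, so keeping every $\Delta$-th term leaves rungs $z_1,\dots,z_n$ on which both $a$ and $b$ are strictly increasing.
Delete the other rungs.
Cut $A$ into $n$ subpaths, the $j$-th containing $a(z_j)$, and contract them to vertices $a_1,\dots,a_n$.
Obtain $b_1,\dots,b_n$ from $B$ in the same way.
Now $z_j$ is adjacent to $a_j$ and $b_j$, and still has degree at most $\Delta$.

For an interval $J\subseteq[n]$, let $V_J\coloneqq\{a_j,b_j\mid j\in J\}$.
Choose an integer $r\geq 0$, as small as possible, and an interval $J\subseteq [n]$ such that
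\[
|J|=k^r,\quad\text{and every $z_j$ with $j\in J$ has at most $r$ neighbors in $V_J$.}
\]
The choice is possible because $r=\Delta$ and $J=[n]$ qualify, and $r\geq 2$ because $z_j$ is adjacent to $a_j$ and $b_j$.
Split $J$ into consecutive intervals $J_1,\dots,J_k$ of size $k^{r-1}$.
By the minimality of $r$, each $J_i$ contains an index $j_i$ such that $z_{j_i}$ has at least $r$ neighbors in $V_{J_i}$.
This rung has no other neighbor in $V_J$.
Keep only $V_J$ and $z_{j_1},\dots,z_{j_k}$, and for each $i$ contract each of the two subpaths that make up $V_{J_i}$ to a vertex.
The result is the $k$-skinny ladder.
\end{proof}

\section{Finding two linked paths}\label{sec:linked}

Two non-adjacent induced paths $A$ and $B$ are \emph{$m$-linked} if, for every set $X$ of at most $m$ vertices, $G-N[X]$ contains a path from $N[A]$ to $N[B]$.
We find such a pair by cutting the path of Lemma~\ref{lem:gyarfas} in two.
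Paths associated with brambles are cut for the same purpose in \cite{RW12,CW25,HJ26}.

\begin{lemma}\label{lem:linked}
Let $m\geq 1$ and $d\geq 2$ be integers.
Every $K_{1,d}$-free graph $G$ with $\atw(G)>10d(m+1)$ contains two $m$-linked paths.
\end{lemma}

\begin{proof}
Take $I$ from Lemma~\ref{lem:heavy} with $s=(d-1)(2m+2)$.
By Observation~\ref{obs:star}, $G-N[X]$ has an $I$-heavy component $C(X)$ whenever $|X|\leq 2m+2$.
Let $P=v_1\cdots v_n$ be the path from Lemma~\ref{lem:gyarfas}, so that every $C(X)$ meets $N[P]$.
For $i\in[n]$, put $A_i\coloneqq v_1\cdots v_{i-1}$ and $B_i\coloneqq v_{i+1}\cdots v_n$.

Suppose that no two paths are $m$-linked.
Then for each $i$ there is a set $X_i$ of at most $m+1$ vertices, including $v_i$, such that $G-N[X_i]$ has no path from $N[A_i]$ to $N[B_i]$.
(If $A_i$ or $B_i$ is empty, take $X_i=\{v_i\}$.)
So $C(X_i)$ meets exactly one of $N[A_i]$ and $N[B_i]$.
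It meets the second when $i=1$ and the first when $i=n$.
Hence there is $i<n$ such that $C(X_i)$ avoids $N[A_i]$ and $C(X_{i+1})$ avoids $N[B_{i+1}]$.
But then $C(X_i\cup X_{i+1})$, which lies in both, avoids $N[A_i\cup\{v_i,v_{i+1}\}\cup B_{i+1}]=N[P]$, a contradiction.
\end{proof}

\section{Finding a shuffled ladder}\label{sec:finding}

It remains to pass from two linked paths to a shuffled ladder.

\begin{theorem}\label{thm:tree}
Let $\ell\geq 1$ and $d\geq 2$ be integers.
If a $K_{1,d}$-free graph $G$ contains two $3\ell^{\ell}$-linked paths, then some induced minor of $G$ is a shuffled $\ell$-ladder of maximum degree at most $4d$.
\end{theorem}

We first check that this gives the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $40d\ell^{\ell}\geq 10d(3\ell^{\ell}+1)$, Lemma~\ref{lem:linked} provides two $3\ell^{\ell}$-linked paths.
By Theorem~\ref{thm:tree}, $G$ has a shuffled $\ell$-ladder of maximum degree at most $\Delta\coloneqq 4d$ as an induced minor.
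As $\ell=(\Delta k^{\Delta})^2$, Lemma~\ref{lem:cleaning} finds the $k$-skinny ladder as an induced minor of this graph, and hence of $G$.
\end{proof}

To prove Theorem~\ref{thm:tree}, we keep one of the two paths as a rail and grow a tree of paths from the other.
Each new path is a shortest connection from the rail to everything grown so far, and it contributes at most three guards, whose neighborhoods all later paths must avoid.

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Let $A$ and $B$ be the linked paths.
Set $Q_0\coloneqq U_0\coloneqq B$ and $X_0\coloneqq\emptyset$.
For $i=1,\dots,\ell^{\ell}$ in turn, let
\[
Q_i\ \text{ be a shortest path from $N[A]$ to $N[U_{i-1}]$ in $G-N[X_{i-1}]$.}
\]
Let $z_i$ and $w_i$ be its first and last vertex, possibly equal.
Put $U_i\coloneqq U_{i-1}\cup Q_i$, and obtain $X_i$ from $X_{i-1}$ by adding the guards $z_i$, $w_i$ and, if it exists, the predecessor of $w_i$ on $Q_i$.
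The path $Q_i$ exists because $B\subseteq U_{i-1}$ and $|X_{i-1}|\leq 3\ell^{\ell}$.
Being shortest, it is induced and satisfies
\begin{equation}\label{eq:ends}
Q_i\cap N[A]=\{z_i\}\qquad\text{and}\qquad Q_i\cap N[U_{i-1}]=\{w_i\}.
\end{equation}
Moreover, $Q_i$ is disjoint from $A\cup U_{i-1}$.
If $Q_i$ has at least two vertices, this follows from \eqref{eq:ends}.
Otherwise it holds because $U_{i-1}\cap N[A]=\{z_1,\dots,z_{i-1}\}$, so that both $U_{i-1}\cap N[A]$ and $A\cap N[U_{i-1}]$ lie in $N[X_{i-1}]$.

\begin{claim}\label{claim:parent}
Each $Q_j$ with $j\geq 1$ touches exactly one of $Q_0,\dots,Q_{j-1}$.
\end{claim}

It touches at least one by construction.
Suppose it touches $Q_h$ and $Q_i$ with $h<i<j$.
By \eqref{eq:ends}, $w_j$ has a neighbor in $Q_h\subseteq U_{i-1}$ and a neighbor $u$ in $Q_i$.
Since $w_j\notin N[X_i]$, the vertex $u$ is neither $w_i$ nor its predecessor.
Following $Q_i$ from $z_i$ to $u$ and then stepping to $w_j$ therefore gives a path from $N[A]$ to $N[U_{i-1}]$ in $G-N[X_{i-1}]$ that is shorter than $Q_i$.
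This contradiction establishes Claim~\ref{claim:parent}.
\medskip

Call the earlier path touched by $Q_j$ its \emph{parent}.
This makes our $\ell^{\ell}+1$ paths the nodes of a tree rooted at $Q_0$, and two of them touch only if one is the parent of the other.
Let $R_0\coloneqq B$, and let $R_i\coloneqq Q_i-z_i$ for $i\geq 1$.
Each $R_i$ is non-adjacent to $A$.
If $Q_j$ is a child of $Q_i$, then $w_j$ has a neighbor in $R_i$, as it has none in $X_i$; in particular, $R_i$ is non-empty.

A rooted tree in which every node has fewer than $\ell$ children and depth at most $\ell$ has at most $\sum_{t=0}^{\ell}(\ell-1)^t\leq\ell^{\ell}$ nodes, where the root has depth $0$.
So one of the following cases occurs.

\medskip
\noindent\textbf{Case 1:} \textsl{Some $Q_i$ has at least $\ell$ children.}
Keep only $A$, $R_i$, and $\ell$ of these children, and contract each child to a vertex.
The children are pairwise non-adjacent, so this gives a shuffled $\ell$-ladder with rails $A$ and $R_i$.
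By \eqref{eq:ends}, a child $Q_j$ is joined to $A$ only at $z_j$ and to $R_i$ only at $w_j$.
So by Observation~\ref{obs:star}, the rungs have degree at most $4(d-1)$ and the rail vertices have degree at most $2+(d-1)$.

\medskip
\noindent\textbf{Case 2:} \textsl{Some path has depth $\ell+1$.}
Keep only $A$ and the ancestors of this path at depths $1,\dots,\ell$.
Each such ancestor $Q_i$ has a child, so $R_i$ is non-empty and contains $w_i$.
Hence the sets $R_i$ of two ancestors touch exactly when their depths are consecutive.
Contracting each of these sets to a vertex gives an induced path non-adjacent to $A$.
The vertex $z_i$ of an ancestor has no neighbor on an earlier path, by \eqref{eq:ends} and $z_i\neq w_i$, and none on a later path, because it is a guard.
So these $\ell$ vertices are the rungs of a shuffled $\ell$-ladder whose rails are $A$ and the new path.
The vertices of the new path have degree at most $3$.
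By Observation~\ref{obs:star}, the rungs have degree at most $1+2(d-1)$ and the vertices of $A$ have degree at most $2+(d-1)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Since Theorem~\ref{thm:main} concerns induced minors, we were free to contract as early as was convenient.
Choi and Wiederrecht also find rope ladders as induced subgraphs and use them for further results, such as the one on long thetas and prisms; we have not reproved those here.

For fixed $d$, the loss in Lemma~\ref{lem:linked} is linear and the loss in Lemma~\ref{lem:cleaning} is polynomial.
The only step that loses more is the count of the nodes of the tree in Theorem~\ref{thm:tree}.
Replacing $3\ell^{\ell}$ there by a polynomial in $\ell$ would give a positive answer to the following question.

\begin{question}
For fixed $d$, does Theorem~\ref{thm:main} hold with a bound that is polynomial in $k$?
\end{question}

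\end{document}
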